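\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\prt}{\partial}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\Sol{{\mathcal S}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ni{{\noindent}}
\def\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{{\Large\bf Hard edge for rational beta and Painlev\'e III systems.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine, for every $\beta>0$ and $a>-1$, whether the spiked hard edge distribution of the Laguerre beta-ensemble is a component of an eigenvector of a Lax pair rational in the spike parameter, and we find the smallest size of such a pair. A pair exists exactly when $\beta$ is rational or $\beta(a+j)/2$ is an integer for some positive integer $j$. For $\beta/2=p/q$ in lowest terms and generic $a$ the smallest size is $2q$. In that case the $p$ apparent singularities move by a Calogero-Painlev\'e III system, which is Painlev\'e III itself when $\beta=2/q$, in particular when $\beta=1$. Whenever the pair exists, it is gauge equivalent to a matrix Painlev\'e III pair. The hard-to-soft edge limit gives an equation of order at most $2q$ for the spiked Tracy-Widom law at every rational $\beta$.
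\end{abstract}

\newpage

\section{Introduction}

The Laguerre $\beta$-ensemble is the law of $n$ positive numbers with density proportional to
$$
\prod_{i<j}|l_i-l_j|^{\beta}\cdot\prod_{k=1}^nl_k^{(a+1)\beta/2-1}e^{-\beta l_k/2},\qquad \beta>0,\quad a>-1. \eqno(1.1)
$$
Dumitriu and Edelman~\cite{DE} realized it as the spectrum of $X^TX$, where $X$ is upper bidiagonal with independent entries, $\sqrt\beta X_{kk}\sim\chi_{\beta(n+a+1-k)}$ and $\sqrt\beta X_{k,k+1}\sim\chi_{\beta(n-k)}$. The spiked ensemble is obtained on multiplying $X_{11}$ by $\sqrt\sigma$. Ram\'irez and Rider~\cite{RR09, RR} proved that, as $n\to\infty$ and $n\sigma\to x$, the variable $nl_{\min}$ converges in law to a limit $\Lambda(x)$. The function $\F^H(\mu,x)={\mathbb P}(\Lambda(x)>e^{-\mu})$ solves the Fokker-Planck (FP) equation
$$
\left(\prt_\mu+\frac2\beta x^2\prt_{xx}+\Big((a+\frac2\beta)x-x^2-e^{-\mu}\Big)\prt_x\right)\F^H=0. \eqno(1.2)
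$$
Its soft edge counterpart is the spiked Tracy-Widom distribution $\F^S(t,w)$ of Bloemendal and Vir\'ag~\cite{BV}, a smooth solution of
$$
\left(\prt_t+\frac2\beta\prt_{ww}+(t-w^2)\prt_w\right)\F^S=0. \eqno(1.3)
$$
These are the quantum Painlev\'e III and II equations, see~\cite{Nag}.

\par For $\beta=2,4$, the function $\F^S$ was expressed in~\cite{BV} through a Lax pair of classical Painlev\'e II. For the same two values Rumanov~\cite{R12} found $2\times2$ Painlev\'e III Lax pairs for eq.~(1.2). His ansatz gave nothing else except elementary solutions, and in particular it missed $\beta=1$. He then constructed $2\times2$ pairs for eq.~(1.3) with any even $\beta$, governed by a Calogero-Painlev\'e system of $\beta/2$ particles, and asked for an extension to all $\beta$~\cite{R13}. The case $\beta=6$ was studied further in~\cite{R14, GIKM, Li, IP}. These constructions produce solutions of the FP equation, and identifying one of them with the probability distribution is a separate problem, listed as open for $\beta=6$ in~\cite{IP}. For $\beta=1$ at the soft edge there is an integral formula of Mo~\cite{Mo}. Rational $\beta$ is also singled out in the work of Bourgade and Huang~\cite{BH}, whose holonomic systems concern ratios of characteristic polynomials with no gap condition. We know of no earlier Lax pair for the edge distributions at general rational $\beta$, and of no result excluding pairs of every size.

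\par Here we settle the question at the hard edge for all $\beta$ and $a$. We make no ansatz. We continue the probability distribution itself to complex $x$ and compute its monodromy around $x=0$. One symmetric combination of the monodromy operator and its inverse preserves the boundary condition at infinity, and another preserves the one at the origin. For rational $\beta$ suitable polynomials in these two operators coincide, and the maximum principle turns this coincidence into a linear relation among the branches of the distribution.

\par The coincidence is of the kind which produces central elements of rank one double affine Hecke algebras at roots of unity, see~\cite{Ob}, and~\cite{Maz} for their link with Painlev\'e equations. The idea that an operator-valued monodromy can become classical is that of Iorgov, Lisovyy and Teschner~\cite{ILT} for central charge one. No result of these three papers is needed below.

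\section{Main results}

Put
$$
\kappa=\frac\beta2,\qquad c=\kappa a,\qquad b=c+1,\qquad \nu=c+\kappa>0,
$$
and let $F(s,x)={\mathbb P}(\Lambda(x/\kappa)>s/\kappa^2)$ for $s,x>0$. By~\cite[Theorems 1 and 3]{RR}, $F$ is a classical solution of
$$
\kappa s\,\prt_su=x^2\prt_{xx}u+(bx-x^2-s)\prt_xu, \eqno(2.1)
$$
and $F(s,x)\to0$ as $x\to0$. This is eq.~(2.2) of~\cite{R12}, whose $t$ and $a$ are our $1/s$ and $b$. By~\cite[Corollary 8]{RR}, $\Lambda(x)/x$ converges in law to $\chi^2_{\beta(a+1)}/\beta$ as $x\to0$, that is,
$$
\lim_{s\to0}F(s,s/y)=\Phi(y):=\frac1{\Gamma(\nu)}\int_y^\infty z^{\nu-1}e^{-z}dz,\qquad y>0. \eqno(2.2)
$$

By a {\it rational Lax pair of size $n$} for $F$ we mean a compatible system
$$
\prt_x\Psi=L\Psi,\qquad \prt_s\Psi=B\Psi \eqno(2.3)
$$
which has a solution with first component $F$. Here $L$ and $B$ are $n\times n$ matrices, rational in $x$, and $s$ ranges over some interval. Define
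$$
\rho_{2j}=\kappa j,\qquad \rho_{2j+1}=-\nu-\kappa j,\qquad N=\min\{n\ge1:\ \rho_n\in\Z\}, \eqno(2.4)
$$
with $N=\infty$ if there is no such $n$. Let $M$ be the monodromy operator, $(Mu)(s,x)=u(s,xe^{2\pi i})$. Let $K$ be the field of functions of $s$ meromorphic in $\re s>0$.

\begin{theorem}
Let $\beta>0$ and $a>-1$. The distribution $F$ extends holomorphically to $\re s>0$, $\log x\in\C$. It has a rational Lax pair if and only if $N<\infty$, i.e.~if and only if $\beta$ is rational or $\beta(a+j)/2\in\Z$ for some integer $j\ge1$. In that case the smallest size of such a pair is $N$, it is attained with entries in $K(x)$, and
$$
\prod_{k=0}^{N-1}\left(M-e^{2\pi i\rho_k}\right)F=0. \eqno(2.5)
$$
\end{theorem}

{\bf Remark.} Let $\kappa=p/q$ in lowest terms. Then $N=2q$ if $pa\notin\Z$, while $N$ is odd and less than $2q$ if $pa\in\Z$. So $N=2$ occurs only for even $\beta$. For $\beta=1$ one has $N=4$ for non-integer $a$, $N=3$ for even $a$ and $N=1$ for odd $a$, which explains the absence of this value from~\cite{R12}. The Gumbel-type solution of~\cite{R12} requires $\kappa=2-b$, i.e.~$\nu=1$, and is a case of $N=1$.

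\medskip

The nonlinear equations behind the pair can be written for its apparent singularities.

\begin{theorem}
Let $\kappa=p/q$ in lowest terms and $pa\notin\Z$. The Wronskian of $F,MF,\dots,M^{2q-1}F$ with respect to $\log x$ equals
$$
x^{-q\nu}e^{q(x-s/x)}Q(s,x), \eqno(2.6)
$$
where $Q\in K[x]$ has degree exactly $p$ and $Q(s,0)\not\equiv0$. Outside a discrete set of $s$ its zeros $x_1,\dots,x_p$, listed with multiplicity, satisfy
$$
\kappa^2(s\prt_s)^2\log x_i=x_i^2-bx_i+\frac{(\nu-1)s}{x_i}-\frac{s^2}{x_i^2}-4\sum_{j:\,x_j\ne x_i}\frac{x_ix_j(x_i+x_j)}{(x_i-x_j)^3}. \eqno(2.7)
$$
\end{theorem}

\ni This is a Calogero-Painlev\'e III system, see~\cite{Tak, BCR}. For $q=1$ it is the hard edge analog of the system of~\cite{R13}. For $\beta=2/q$ there is one particle, and $s=z^2$, $x_1=zy(z)$ gives Painlev\'e III,
$$
y''=\frac{(y')^2}y-\frac{y'}z+\frac4{\kappa^2}\left(y^3-\frac{by^2+1-\nu}z-\frac1y\right).
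$$
The apparent singularities can also be gauged away, which leaves the pole structure considered in~\cite{R12}.

\begin{theorem}
Let $N<\infty$, $n_0=\lceil N/2\rceil$ and $n_1=\lfloor N/2\rfloor$. There is a basis $\Psi=(g_1,\dots,g_N)^T$ of the $K(x)$-span of the $x$-derivatives of $F$ such that $F=r\Psi$ with a polynomial row $r\in K[x]^N$, and $\Psi$ solves (2.3) with
$$
L=L_0+\frac{L_1(s)}x+\frac{s\Pi(s)}{x^2},\qquad B=-\frac{\Pi(s)}x,\qquad L_0=\left(\begin{array}{cc}0_{n_0}&0\\0&I_{n_1}\end{array}\right). \eqno(2.8)
$$
The matrices $L_1,\Pi$ have entries in $K$, $\Pi$ is a projector of rank $n_0$, and
$$
L_1'=[L_0,\Pi],\qquad s\Pi'=[L_1,\Pi],\qquad L_1\Pi+\Pi L_1=L_1+(1-\nu)\Pi. \eqno(2.9)
$$
The block-diagonal part of $L_1$ is $d-bL_0$, with $d$ a constant diagonal integer matrix.
\end{theorem}

\ni For $N=2$ this is the Jimbo-Miwa form of the Painlev\'e III pair~\cite{JM}. At fixed $\nu$ the pair is periodic in $\beta$.

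\begin{theorem}
In the setting of Theorem 3, let $F^*$ be the distribution with parameters $\kappa^*,\nu^*$, where $\kappa^*-\kappa\in\Z$ and $\nu^*=\nu$. Then $F^*=r^*\Psi$ with the same $\Psi$ and some $r^*\in K[x]^N$. In particular, for every even $\beta$ and every $a>-1$,
$$
F=R_0F_2+R_1\prt_xF_2,\qquad R_0,R_1\in K(x),
$$
where $F_2$ is the distribution with $\beta=2$ and with $\nu-1$ in place of $a$.
\end{theorem}

Finally, we let $a\to\infty$.

\begin{theorem}
Let $\beta/2=p/q$ in lowest terms. For every real $t$ the function $\F^S(t,\cdot)$ satisfies a nontrivial linear ODE of order at most $2q$, with polynomial coefficients of degree at most $4q^2+2q+p$. Every interval of $t$ contains a subinterval on which $\F^S$ has a Lax pair of size at most $2q$, rational in $w$ and smooth in $t$.
\end{theorem}

\par Section 3 studies eq.~(2.1) in the complex domain. In section 4 we compute the monodromy and prove Theorem 1. Theorem 2 is derived in section 5, Theorems 3 and 4 in section 6, and Theorem 5 in section 7. Section 8 lists what remains open.

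\section{FP equation for the hard edge in the complex domain}

In the variables $\tau=\log s$, $\xi=\log x$, eq.~(2.1) reads
$$
\kappa u_\tau=u_{\xi\xi}+Hu_\xi,\qquad H=c-x-s/x. \eqno(3.1)
$$
Let $\Sigma$ be the strip $|\operatorname{Im}\tau|<\pi/2$, and let $\Sol$ be the space of solutions holomorphic in $(\tau,\xi)\in\Sigma\times\C$. We keep writing them as $u(s,x)$, and we put $\theta=x\prt_x$. The operator $M$ acts invertibly on $\Sol$.

\subsection{Analytic continuation}

Integrating eq.~(3.1) twice from $\xi_0$ gives the equivalent equation
$$
u=f_0(\tau)+(\xi-\xi_0)f_1(\tau)-\int_{\xi_0}^\xi Hu\,d\eta+\int_{\xi_0}^\xi(\xi-\eta)(H_\eta+\kappa\prt_\tau)u\,d\eta, \eqno(3.2)
$$
where $f_0$ and $f_1$ are the values of $u$ and $u_\xi+Hu$ at $\xi_0$.

\begin{lemma}
If $f_0,f_1$ are holomorphic in a domain $D$, eq.~(3.2) has a solution holomorphic in $D\times\C$. Its bounds on compact sets depend only on $\kappa$ and on local bounds for $f_0,f_1,H$. It agrees with any solution which is holomorphic in $\tau$ and continuous on the product of $D$ with a segment through $\xi_0$.
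\end{lemma}

\begin{proof}
Consider a product of $n$ of the integral operators in eq.~(3.2), of which $k$ are of the second kind. Apply it to a function bounded by $1$ for $\tau$ in a disc of radius $2\delta\le1$. Use Cauchy's estimate $k$ times, shrinking the radius by $\delta/k$ each time (Ovsyannikov's device). On the disc of radius $\delta$, and for bounded $\xi$, the result is at most
$$
C^n(k/\delta)^k\frac{|\xi-\xi_0|^{n+k}}{(n+k)!}\le\frac{C_1^n}{n!}.
$$
There are $2^n$ such products. So the Neumann series converges locally uniformly, and the homogeneous equation has only the zero solution.
\end{proof}

\begin{lemma}
$F$ extends to an element of $\Sol$. Locally uniformly in $(\tau,\xi)\in\Sigma\times\C$,
$$
\lim_{s\downarrow0}\ \sup_{s\le x\le1}\left|F(se^\tau,xe^\xi)-\Phi(e^{\tau-\xi}s/x)\right|=0. \eqno(3.3)
$$
\end{lemma}

\begin{proof}
For $\sigma=1$, the squares $\pi_k$ of the first components of the normalized eigenvectors of $X^TX$ are independent of the eigenvalues~\cite{DE}. They satisfy $\sum\pi_k=1$ and $X_{11}^2=\sum\pi_kl_k$. Spiking multiplies the law by a constant times $\exp(-\kappa(1/\sigma-1)X_{11}^2)$. We shift all $l_k$ by $z>0$, as Forrester did in the non-spiked case~\cite{For}, and get
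$$
{\mathbb P}_\sigma(l_{\min}>z)=e^{-\kappa z(n-1+1/\sigma)}\,{\mathbb E}_\sigma\prod_{k=1}^n(1+z/l_k)^{\nu-1}. \eqno(3.4)
$$
Let $\re z>0$. If $\nu\le1$, the product has modulus at most $1$. If $\nu>1$, its modulus is at most its value at $|z|$, whose expectation is at most $e^{\kappa|z|(n-1+1/\sigma)}$ by eq.~(3.4). So the right-hand side is holomorphic in $\re z>0$ and bounded by this exponential. Take $z=s/(\kappa^2n)$ and $\sigma=x/(\kappa n)$. By Vitali's theorem $F(\cdot,x)$ extends to $\re s>0$, the extension is jointly continuous, and
$$
|F(s,x)|\le e^{|s|/\kappa+|s|/x},\qquad x>0. \eqno(3.5)
$$
Eq.~(3.2) holds for real $\tau,\xi,\xi_0$. Taken at $\xi=\xi_0+1$, it expresses $f_1$ through values of $F$ and $F_\tau$ at real $\xi$. So $f_1$ extends holomorphically to $\Sigma$, with bounds coming from (3.5), and eq.~(3.2) persists there. Lemma 1 gives $F\in\Sol$.

For $0<s\le x\le1$ the functions $F(se^\tau,xe^\xi)$ solve eq.~(3.1) with $H=c-xe^\xi-(s/x)e^{\tau-\xi}$. These coefficients and the bounds (3.5) are locally bounded uniformly in $s,x$. By the argument just given the family is therefore locally bounded on $\Sigma\times\C$. So is the family $\Phi(e^{\tau-\xi}s/x)$, because $1-\Phi(y)$ is $y^\nu$ times an entire function.

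Since $XX^T$ increases with $\sigma$, $F$ is monotone in $x$. The limit $\Phi$ decreases continuously from $1$ to $0$, so the convergence (2.2) is uniform in $y$. This proves (3.3) for real $\tau,\xi$, and Montel's theorem gives the rest.
\end{proof}

\subsection{Recessive solutions}

Put $E=e^xx^{-b}$, and let $E_k=1$ for even $k$ and $E_k=E$ for odd $k$. Let $\A_k$ be the space of $u\in\Sol$ which have an expansion
$$
u\sim E_k\sum_{j\ge0}v_j(s)x^{-j},\qquad x\to\infty,\quad|\arg x-k\pi|<3\pi/2. \eqno(3.6)
$$
Expansions are meant uniformly on closed subsectors and locally uniformly in $s$, so they can be differentiated in both variables. The next lemma is a version of Levinson's theorem in which the perturbation contains $\prt_\tau$.

\begin{lemma}
Let $c$ be any real number and $k\in\Z$.

(i) $\Sol=\A_k\oplus\A_{k+1}$, and $u\in\A_k$ is determined by $v_0$.

(ii) A solution $u\in\Sol$ lies in $\A_k$ if $u/E_{k+1}\to0$ along $\arg x=k\pi$ for all $s>0$.

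(iii) There are a compact ${\mathcal K}\subset\Sigma\times\C$ and a constant $C$ such that, for all $u\in\A_k$ and $0<s\le1$,
$$
\sup_{|x|\ge1,\ \arg x=k\pi}|u(s,x)|\le C\sup_{(\tau,\xi)\in{\mathcal K}}|u(se^\tau,e^\xi)|.
$$
\end{lemma}

\begin{proof}
For large $|x|$ put $\varphi=E_x/E=1-b/x$, $z_2=u_x/\varphi$ and $z_1=u-z_2$. Then eq.~(2.1) is equivalent to
$$
\prt_xz_1=-\frac{\mathcal P}{x^2},\qquad \prt_xz_2=\varphi z_2+\frac{\mathcal P}{x^2},\qquad {\mathcal P}=\Big(s-\frac b\varphi\Big)z_2+\frac\kappa\varphi\prt_\tau(z_1+z_2). \eqno(3.7)
$$
Without ${\mathcal P}$, the vector $Z=(z_1,z_2)/E_k$ would be carried from $x'$ to $x$ by the matrix
$$
\frac{E_k(x')}{E_k(x)}\operatorname{diag}\left(1,\frac{E(x)}{E(x')}\right).
$$
Take a path on which this matrix is bounded whenever $x'$ precedes $x$, and write (3.7) as a Volterra equation for $Z$ along it. Let $\ell=\int|dx|/|x|^2$ over the path. Shrinking a $\tau$-disc from radius $2\delta$ to $\delta$ in $n$ equal steps, we bound the $n$-th power of the Volterra operator by
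$$
(Cn/\delta)^n\ell^n/n!\le(Ce\ell/\delta)^n. \eqno(3.8)
$$
So the Neumann series converges if $\ell$ is small. The constant $C$ depends on the disc only through an upper bound for $|s|$.

{\it Existence.} Let $v$ be holomorphic in $\Sigma$. We reach a large $x$ with $|\arg x-k\pi|\le3\pi/2-\epsilon$ as follows: come from infinity along $\arg x=k\pi$, follow a circle about the origin through an angle at most $\pi$, and, if a half-turn was not enough, continue vertically. Along this path $(-1)^k\re x$ does not increase. On the ray $|E|$ is monotone, and afterwards $|x|$ changes by a bounded factor. So the matrix above is bounded, and $\ell=O(1/|x|)$.

Take $Z(\infty)=(v,0)$ for even $k$ and $Z(\infty)=(0,v)$ for odd $k$. The terms of the Neumann series are holomorphic in the simply connected region swept out by the paths, and they do not depend on the disc or on $\epsilon$. With Lemma 1 we obtain $u\in\Sol$ such that $f=u/E_k=v+O(1/x)$. For either parity of $k$, eq.~(2.1) takes the form
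$$
f_x=\pm f_{xx}+x^{-1}h_1f_x+x^{-2}(h_2f+h_3f_\tau),
$$
with $h_i$ polynomial in $s$ and $1/x$. Suppose $f$ is a polynomial in $1/x$ up to $O(x^{-n})$. By Cauchy's estimates the right-hand side is then $x^{-2}$ times such a polynomial up to $O(x^{-n-2})$. Integration gives one more term of $f$. Thus $u\in\A_k$ and $v_0=v$.

{\it Completeness.} Let $\gamma$ be the curve $\re x=b\log|x|$, running from a distant point $x_0$ to infinity with $\arg x\to k\pi+\pi/2$. On it $|E|=1$, so (3.8) applies in both directions. For any $u\in\Sol$, the functions $z_1,z_2$ are therefore bounded on $\gamma$ in terms of their values at $x_0$ on a larger $\tau$-disc. By (3.7), $z_1$ and $z_2/E$ have limits along $\gamma$, which are holomorphic in $\Sigma$ and obey the same kind of bound. If both limits vanish, $Z$ solves the homogeneous Volterra equation from infinity, and $u=0$.

For an element of $\A_k$ or $\A_{k+1}$ the pair of limits is $(v_0,0)$ if the index is even and $(0,v_0)$ if it is odd. Together with existence this proves (i). Along $\arg x=k\pi$, the ratio $u/E_{k+1}$ tends to the leading coefficient of the $\A_{k+1}$-component of $u$. This proves (ii).

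For (iii) use discs of fixed radii about $\log s$. The data at $x_0$ bound $v_0$, and by the existence part $v_0$ bounds $u$ on the ray for $|x|\ge R$. Here $x_0$, $R$ and the constants do not depend on $s\le1$. We include in ${\mathcal K}$ a neighborhood of $x_0$ and the piece $1\le|x|\le R$ of the ray.
\end{proof}

The origin needs no separate analysis. The substitution
$$
x'=-s/x,\qquad \xi'=\tau-\xi+i\pi \eqno(3.9)
$$
turns eq.~(3.1) into the same equation with $-\nu$ in place of $c$. Put $\tilde E=e^{-s/x}x^{1-\nu}$, and let $\tilde E_k=\tilde E$ for even $k$ and $\tilde E_k=1$ for odd $k$. Let $\B_k$ be the space of $u\in\Sol$ with an expansion
$$
u\sim\tilde E_k\sum_{j\ge0}v_j(s)x^j,\qquad x\to0,\quad|\arg(x/s)-k\pi|<3\pi/2. \eqno(3.10)
$$
It is the space $\A_{1-k}$ of the transformed equation. So Lemma 3 holds for $\B_k$ and $\tilde E_k$, where in (iii) one takes $|x|\le s$ on the left and $u(se^\tau,se^\xi)$ on the right. For $s,x>0$ the function $F$ is bounded and tends to zero as $x\to0$, so part (ii) gives
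$$
F\in\A_0\cap\B_0. \eqno(3.11)
$$

\section{Different cases of the monodromy relation}

Introduce
$$
\mu_\infty=e^{-2\pi ic},\quad \mu_0=e^{-2\pi i\nu},\qquad T_\infty=M+\mu_\infty M^{-1},\quad T_0=M+\mu_0M^{-1}.
$$

\begin{lemma}
One has $(M-1)\A_0\subset\A_{-1}$ and $T_\infty\A_0\subset\A_0$. Likewise $(M-\mu_0)\B_0\subset\B_{-1}$ and $T_0\B_0\subset\B_0$.
\end{lemma}

\begin{proof}
Let $u\in\A_0$. It has the same limit along $\arg x=\pi$ and $\arg x=-\pi$. So $g=(M-1)u$ tends to zero along $\arg x=-\pi$, and $g\in\A_{-1}$ by Lemma 3(ii). The expansion of $g$ holds at $\arg x=0$ and at $\arg x=-2\pi$, and $ME=\mu_\infty E$. Hence
$$
(T_\infty-1-\mu_\infty)u=(1-\mu_\infty M^{-1})g
$$
is $o(E)$ along $\arg x=0$ and lies in $\A_0$. For $u\in\B_0$ use $M\tilde E=\mu_0\tilde E$ in the same way. First $g=(M-\mu_0)u\in\B_{-1}$, and then $(T_0-1-\mu_0)u=(1-M^{-1})g\in\B_0$.
\end{proof}

\begin{lemma}
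Let $P$ be a Laurent polynomial with $P(1)=P(\mu_0)=0$. If $g=P(M)F$ lies in $\A_k\cap\B_k$ for $k=0$ or for $k=-1$, then $g=0$.
\end{lemma}

\begin{proof}
Let $m(s)$ be the supremum of $|g(s,x)|$ over the ray $\arg x=k\pi$. The function $\Phi(s/x)$ is a sum of eigenfunctions of $M$ with eigenvalues $1$ and $\mu_0$, so $P(M)$ annihilates it. By (3.3), $g(se^\tau,xe^\xi)\to0$ as $s\downarrow0$, uniformly in $s\le x\le1$ and locally uniformly in $(\tau,\xi)$. This controls the part $s\le|x|\le1$ of the ray, and Lemma 3(iii) controls its two ends. Thus $m(s)\to0$ as $s\downarrow0$.

We show that $m$ is nonincreasing. The substitution (3.9) reduces the case $k=-1$ to $k=0$ with another real $c$, so let $k=0$. On $[s_1,s_2]\times(0,\infty)$ the function $g$ is bounded and tends to zero uniformly as $x\to0$. Let ${\mathcal L}$ be the operator on the right of eq.~(2.1). The function
$$
h=\log(1+x)+\kappa^{-1}(|b|+1)\log(s/s_1)\ge0
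$$
satisfies $(\kappa s\prt_s-{\mathcal L})h\ge1$. Let $|\zeta|=1$ and $\epsilon>0$. If the supremum of $\re(\zeta g)-\epsilon h$ exceeded $m(s_1)$, it would be attained at a point with $s>s_1$ and $0<x<\infty$. At that point $\kappa s\prt_s-{\mathcal L}$ applied to this function would be nonnegative, whereas it is at most $-\epsilon$. So $m(s_2)\le m(s_1)$. Hence $m=0$, and $g=0$ by analyticity.
\end{proof}

Put $\lambda_k=e^{2\pi i\rho_k}$. By eq.~(2.4),
$$
\lambda_0=1,\qquad \lambda_1=\mu_0,\qquad \lambda_{2j}\lambda_{2j+1}=\mu_0,\qquad \lambda_{2j-1}\lambda_{2j}=\mu_\infty. \eqno(4.1)
$$
Therefore $M^{-1}(M-\lambda_k)(M-\lambda_{k+1})$ is $T_0$ minus a constant for even $k$, and $T_\infty$ minus a constant for odd $k$. For $N<\infty$ let $\chi(M)=\prod_{k=0}^{N-1}(M-\lambda_k)$. Since $\lambda_N=1$, this polynomial vanishes at both $1$ and $\mu_0$, also when $N=1$.

\medskip
{\bf\large Case I:} $N=2j$. Group the factors of $\chi$ in pairs $(0,1),\dots,(2j-2,2j-1)$. This shows that $M^{-j}\chi(M)$ is a polynomial in $T_0$. Since $\lambda_0=\lambda_{2j}$, they can also be grouped as $(1,2),\dots,(2j-1,2j)$, so the same operator is a polynomial in $T_\infty$. By (3.11) and Lemma 4, $M^{-j}\chi(M)F\in\A_0\cap\B_0$. Lemma 5 gives eq.~(2.5).

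\medskip
{\bf\large Case II:} $N=2j+1$. Now $\lambda_{2j}=\mu_0$ by eq.~(4.1). Leaving out the first or the last factor and pairing the others, we find
$$
M^{-j}\chi(M)=(M-1)R(T_\infty)=(M-\mu_0)\tilde R(T_0)
$$
with polynomials $R,\tilde R$. So $M^{-j}\chi(M)F\in\A_{-1}\cap\B_{-1}$, and Lemma 5 again gives eq.~(2.5).

\medskip
It remains to see that no shorter relation exists, and to pass from relations to Lax pairs. Let $V\subset\Sol$ be the span over $\C$ of all $M^kF$, $k\in\Z$. We have shown that $\dim V\le N$.

\begin{lemma}
If $u_1,\dots,u_n\in\Sol$ are linearly independent over $\C$, their Wronskian in $x$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise take the first $m$ for which the Wronskian of $u_1,\dots,u_m$ vanishes identically. Near a generic point $u_m=\sum_{i<m}c_i(s)u_i$ with holomorphic $c_i$. Eq.~(2.1) gives $\sum c_i'u_i=0$. So the $c_i$ are constant, a contradiction.
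\end{proof}

\begin{lemma}
Let $\dim V=n<\infty$, $n_0=\lceil n/2\rceil$ and $n_1=\lfloor n/2\rfloor$. Then $\rho_n\in\Z$. For any basis $u_l$ of $V$ and any integers $j_1,\dots,j_n\ge0$,
$$
\det(\theta^{j_i}u_l)_{i,l=1}^n\in x^{n_0(1-\nu)}e^{n_1x-n_0s/x}\,K[x,x^{-1}]. \eqno(4.2)
$$
\end{lemma}

\begin{proof}
Consider the first $n$ terms of each of the sequences
$$
1,\quad M-1,\quad T_\infty,\quad (M-1)T_\infty,\quad T_\infty^2,\quad\dots \eqno(4.3)
$$
$$
1,\quad M-\mu_0,\quad T_0,\quad (M-\mu_0)T_0,\quad T_0^2,\quad\dots \eqno(4.4)
$$
They span the same space as $n$ consecutive powers of $M$, so applied to $F$ they give bases of $V$. This stays true if the terms in even positions are multiplied by $M^{-1}$. By Lemma 4, for either sign $V$ has a basis with $n_0$ elements in $\A_0$ and $n_1$ in $\A_{\pm1}$. It also has one with $n_0$ elements in $\B_0$ and $n_1$ in $\B_{\pm1}$.

Call the determinant $\Delta$. A change of basis multiplies it by a constant, and in particular $M\Delta=e^{2\pi i\delta}\Delta$ with a constant $\delta$. The first two bases show that $\Delta/E^{n_1}$ has an expansion in integer powers of $x$ at infinity, in the sectors $-3\pi/2<\arg x<\pi/2$ and $-\pi/2<\arg x<3\pi/2$. These cover all directions. The other two bases give the same for $\Delta/\tilde E^{n_0}$ at the origin. Thus $x^{-\delta}e^{-n_1x+n_0s/x}\Delta$ is single-valued and grows at most like a fixed power at both ends. It is therefore a Laurent polynomial.

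For the Wronskian this Laurent polynomial is nonzero by Lemma 6. Comparison with the two expansions gives $\delta\equiv n_0(1-\nu)\equiv-n_1b$ modulo $\Z$. This proves (4.2), and also $n_0\nu-n_1c\in\Z$. The last number is $\rho_n$ for even $n$ and $-\rho_n$ for odd $n$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Cases I, II and Lemma 7, $\dim V=N$, whether finite or not.

Suppose $F$ has a rational Lax pair of size $n$. Then $F,\prt_xF,\dots,\prt_x^nF$ are linear forms in the $n$ components of $\Psi$ with rational coefficients. So for each $s$ in an interval, $F(s,\cdot)$ solves a nontrivial ODE of order at most $n$ with polynomial coefficients. All $M^kF(s,\cdot)$ solve the same ODE. The Wronskian of any $n+1$ elements of $V$ vanishes for these $s$, hence identically. By Lemma 6, $N\le n$.

Conversely let $N<\infty$. Expand the Wronskian of $u,u_1,\dots,u_N$ along the column of $u$ and use (4.2). We get an equation of order $N$,
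$$
\sum_{j=0}^NA_j(s,x)\,\theta^ju=0,\qquad A_j\in K[x,x^{-1}],\quad A_N\ne0, \eqno(4.5)
$$
valid for all $u\in V$. Eqs.~(4.5) and (2.1) express both derivatives of the vector $(u,\theta u,\dots,\theta^{N-1}u)^T$ in the form (2.3), with $L,B$ over $K(x)$. The invertible matrix $(\theta^iu_l)$ solves both equations, so they are compatible.
\end{proof}

{\bf Remark.} The proof gives all the monodromy data of eq.~(4.5). Its solution space is $\C[M]/(\chi)$, and the recessive subspaces at infinity and at the origin are spanned by alternate terms of (4.3) and (4.4).

\section{Painlev\'e equations for rational $\beta$}

We prove Theorem 2. Here $N=2q$ and $n_0=n_1=q$. Let $W$ be the Wronskian in $\xi$ of a basis $u_l$ of $V$.

\subsection{The number of particles}

By eq.~(3.1), $(\kappa\prt_\tau)^k$ acts on solutions as a monic differential operator in $\theta$ of order $2k$. So $W$ is a nonzero constant times the determinant with rows $\prt_\tau^ku_l$ and $\prt_\tau^k\theta u_l$, $0\le k<q$. Take the basis (4.3) and divide the $q$ columns from $\A_{-1}$ by $xE$. As $x\to+\infty$ the matrix tends to a block-diagonal one. Its blocks are the Wronskian matrices in $\tau$ of the leading coefficients $v_0$ in the two groups of columns. By Lemma 3(i) these coefficients are linearly independent in each group. Hence
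$$
W\sim C(s)e^{qx}x^{-qc}\quad(x\to\infty),\qquad W\sim\tilde C(s)e^{-qs/x}x^{-q\nu}\quad(x\to0),
$$
with $C,\tilde C\not\equiv0$. The second relation is obtained by the same argument after the substitution (3.9). With (4.2) this gives the form (2.6), where $Q(s,0)\not\equiv0$ and $\deg Q=q(\nu-c)=p$. Outside a discrete set of $s$ the zeros of $Q$ are nonzero and locally holomorphic, with constant multiplicities.

\subsection{Equations of motion}

We follow Krichever's method of deriving pole dynamics from a nonstationary Schr\"odinger equation~\cite{Kr}, in a form which allows multiple zeros. In this subsection a dot means $\kappa\prt_\tau$ and a prime means $\prt_\xi$. The substitution $u=x^{-c/2}e^{(x-s/x)/2}\psi$ turns eq.~(3.1) into
$$
\dot\psi=\psi''+U\psi,\qquad U=-\frac{x^2}4-\frac{s^2}{4x^2}+\frac{bx}2+\frac{(\nu-1)s}{2x}-\frac{c^2}4-\frac s2. \eqno(5.1)
$$
The Wronskian of the corresponding $\psi_l$ is a constant times $x^{-p}Q$. Let $\phi$ be its logarithm. Let ${\mathcal W}=\prt_\xi^N+\omega_1\prt_\xi^{N-1}+\dots+\omega_N$ be the operator annihilating the $\psi_l$, so that $\omega_1=-\phi'$. With ${\mathcal H}=\kappa\prt_\tau-\prt_\xi^2-U$, the operator $({\mathcal H}+2\omega_1'){\mathcal W}-{\mathcal W}{\mathcal H}$ contains no $\prt_\tau$, has order less than $N$, and annihilates all $\psi_l$. It is therefore zero. Its coefficients of orders $N-1$ and $N-2$ give
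$$
2\omega_2'=\dot\omega_1-\omega_1''+2\omega_1\omega_1'+NU', \eqno(5.2)
$$
$$
2\omega_3'=\dot\omega_2-\omega_2''+2\omega_1'\omega_2+(N-1)\omega_1U'+\binom N2U'', \eqno(5.3)
$$
where $\omega_3=0$ if $N=2$. By eq.~(5.2), $2\omega_2=-\dot\phi+\phi''+(\phi')^2+NU$ up to a function of $\tau$.

Let $x_i=e^{\xi_i}$ be a zero of multiplicity $m$. Write $\zeta=\xi-\xi_i$ and $\phi=m\log\zeta+h(\tau,\xi)$ with $h$ regular. With the derivatives of $h$ and $U$ evaluated at $\xi_i$, we have $\omega_1'=m/\zeta^2-h''-h'''\zeta+O(\zeta^2)$ and
$$
2\omega_2=\frac{m^2-m}{\zeta^2}+\frac{m(\dot\xi_i+2h')}\zeta+C_0(\tau)+\left(-\dot h'+(m+1)h'''+2h'h''+NU'\right)\zeta+O(\zeta^2).
$$
Only three terms of eq.~(5.3) can have a residue at $\xi_i$:
$$
\operatorname{Res}\dot\omega_2=m\Big(\tfrac12\ddot\xi_i+\dot h'+h''\dot\xi_i\Big),\qquad \operatorname{Res}\,(N-1)\omega_1U'=-m(N-1)U',
$$
$$
\operatorname{Res}2\omega_1'\omega_2=m\left(-\dot h'+2h'''+NU'-h''\dot\xi_i\right).
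$$
Their sum vanishes, so $\ddot\xi_i=-2U'-4h'''$. Since $\theta^3\log(x-x_j)=xx_j(x+x_j)/(x-x_j)^3$, this is eq.~(2.7). \qed

\section{Lax pairs of Painlev\'e III form}

\subsection{Removal of the apparent singularities}

We prove Theorem 3 by the classical reduction of Plemelj and Birkhoff, carried out over the field $K$.

Let ${\mathcal M}$ be the $K(x)$-span of the $x$-derivatives of $F$. By eq.~(4.5) and Lemma 6 it has the basis $\theta^jF$, $0\le j<N$. It is stable under $\prt_x$ and $\prt_s$. Let $P_1,\dots,P_N$ be the first $N$ operators (4.3), reordered so that the powers of $T_\infty$ come first. Let $\tilde P_1,\dots,\tilde P_N$ be the first $N$ operators (4.4). They commute with $K(x)$ and with derivatives.

For $g\in{\mathcal M}$, the expansion of $P_lg$ at infinity is a series $\hat g_l\in K((1/x))$, multiplied by $E$ if $l>n_0$. The expansion of $\tilde P_lg$ at the origin is a series $\check g_l\in K((x))$, multiplied by $\tilde E$ if $l$ is odd. The maps $g\mapsto\hat g$ and $g\mapsto\check g$ are $K(x)$-linear. They take a basis of ${\mathcal M}$ to the rows of an invertible matrix, because the Wronskian is a nonzero function of the form (4.2).

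Let ${\mathcal N}$ consist of those $g\in{\mathcal M}$ for which $\check g\in K[[x]]^N$ and some nonzero $K$-multiple of $g$ is holomorphic on $\Sigma\times\C$. This is a $K[x]$-module containing $F$. By the form of $\tilde E$ it is stable under
$$
x^2\prt_x,\qquad x\prt_s,\qquad s\prt_s+x\prt_x. \eqno(6.1)
$$
Let $g=\sum f_j\theta^jF\in{\mathcal N}$. Apply all the $P_l$ and use Cramer's rule: the rational functions $A_Nf_j$ have no finite poles except $x=0$. The order of that pole is bounded independently of $g$, because $\check g\in K[[x]]^N$. So ${\mathcal N}$ lies in a finitely generated module. It contains all $(x^2\prt_x)^jF$, hence it is free of rank $N$.

Call $d\in\Z^N$ admissible if $g=0$ is the only element of ${\mathcal N}$ with $\deg\hat g_l<d_l$ for all $l$. Fix a basis of ${\mathcal N}$. The polynomial coordinates of $g$ are obtained from $\hat g$ by a fixed matrix over $K((1/x))$, so any sufficiently negative $d^0$ is admissible.

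The admissible $d\ge d^0$ form a finite set. Indeed, the elements with coordinates of degree less than $k$ form a space of dimension $Nk$ over $K$, and they have $\deg\hat g_l<k+C$. If $d\ge d^0$ and one $d_i$ exceeds $k+C$, the inequalities $\deg\hat g_l<d_l$ impose at most $(N-1)(k+C')$ linear conditions on this space. For large $k$ this is less than $Nk$, so $d$ is not admissible.

Take a maximal admissible $d\ge d^0$. Raising $d_i$ by one destroys admissibility, so there is $g_i\in{\mathcal N}$ with
$$
(\hat g_i)_l=x^{d_l}\left(\delta_{il}+O(1/x)\right).
$$
If $g\in{\mathcal N}$ has $k=\max_l(\deg\hat g_l-d_l)\ge0$, subtracting a $K$-combination of the $x^kg_i$ lowers $k$. By admissibility this process ends at zero. So the $g_i$ are a basis of ${\mathcal N}$, and $F=r\Psi$ with polynomial $r$.

Define $L,B$ by eq.~(2.3). By (6.1) the matrices $x^2L$, $xB$ and $sB+xL$ are polynomial in $x$. Regard $d$ as a diagonal matrix. The expansions of the vectors $P_l\Psi$ form the invertible formal solution
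$$
\left(I+Y_1(s)/x+\dots\right)x^{d-bL_0}e^{L_0x}.
$$
Hence the pair is compatible, and at infinity
$$
L=L_0+\frac{d-bL_0+[Y_1,L_0]}x+O(x^{-2}),\qquad B=O(1/x).
$$
This proves eq.~(2.8) and the claim about the block-diagonal part of $L_1$. The coefficients of $x^{-1}$ and $x^{-2}$ in $\prt_sL-\prt_xB=[B,L]$ are the two ODEs in (2.9).

The operator $(x^2\prt_x-s-(1-\nu)x)\,x^2\prt_x$ maps $K[[x]]$ into $x^2K[[x]]$, and $\tilde EK[[x]]$ into $x^2\tilde EK[[x]]$. So it maps ${\mathcal N}$ into $x^2{\mathcal N}$. On $\Psi$ it acts by a polynomial matrix congruent to
$$
s^2(\Pi^2-\Pi)+sx\left(L_1\Pi+\Pi L_1-L_1-(1-\nu)\Pi\right)\quad\text{modulo }x^2.
$$
Both terms must vanish. Finally, the determinant of the formal solution at the origin is $\tilde E^{n_0}$ times a nonzero Laurent series. So $\operatorname{tr}L=n_0s/x^2+O(1/x)$, and $\Pi$ has rank $n_0$. \qed

\medskip
{\bf Remark.} Put $\nabla r=\prt_xr+rL$. Since the $g_i$ are independent over $K(x)$, eq.~(2.1) for $F$ becomes
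$$
\kappa s(\prt_sr+rB)=x^2\nabla^2r+(bx-x^2-s)\nabla r.
$$
These equations are linear in the finitely many coefficients of $r$. All the nonlinearity is contained in (2.9).

\subsection{Periodicity in $\beta$}

In the setting of Theorem 4 the numbers $\rho_k$ for $F$ and $F^*$ agree modulo $\Z$. So $N$, $\chi$, $T_0$, $T_\infty$ and $\tilde E$ are the same, and $E$ changes by an integer power of $x$.

The proof of (4.2) used two properties of each row $(P_lg)_l$, where $g=\theta^jF$. The first is $\chi(M)g=0$, which makes all rows transform by the same constant matrices under $M$ and under the changes of basis. The second is the shape of the expansions in the four bases. Both hold for $g=F^*$. So (4.2) remains true when one row of the Wronskian is replaced by $(P_lF^*)_l$.

By Cramer's rule $P_lF^*=\sum_jf_j\theta^jP_lF$ with $f_j\in K(x)$ independent of $l$. As $P_1=1$, we have $F^*\in{\mathcal M}$. By Lemma 4 and (3.10), (3.11) applied to $F^*$, it lies in ${\mathcal N}$. This gives $F^*=r^*\Psi$. For the last claim of Theorem 4 start from $\kappa=1$, where $N\le2$. \qed

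\section{Passage to the soft edge}

We prove Theorem 5. Write $F_a$ to show the dependence on $a$. By~\cite[Theorem 6]{RR}, for real $t$ and $w$,
$$
\F^S(t,w)=\lim_{\alpha\to\infty}F_{2\alpha}\left(\kappa^2(\alpha^2-\alpha^{4/3}t),\ \kappa(\alpha+\alpha^{2/3}w)\right). \eqno(7.1)
$$
For fixed $w$ this is convergence of distribution functions to a continuous one, so it is locally uniform in $t$.

Let $pa\notin\Z$ and $J=q(2q+1)$. Each $\theta$ costs at most one power of $x$ at infinity and one power of $1/x$ at the origin. So the determinants which give the coefficients of eq.~(4.5) are $O(x^JE^q)$ at infinity and $O(x^{-J}\tilde E^q)$ at the origin. After removal of a common factor they are polynomials of degree at most
$$
2J-qb-q(1-\nu)=4q^2+p,
$$
which does not depend on $a$. Passing from $\theta$ to $\prt_x$ adds at most $2q$ to the degree. An affine change of $x$ preserves the bounds on order and degree.

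Fix $t$ and take $\alpha_n\to\infty$ with $2p\alpha_n\notin\Z$. Choose $t_n\to t$ so that the Wronskian does not vanish identically in $x$ at the corresponding value of $s$. Write eq.~(4.5) in the variable $w$ and scale its finite vector of coefficients to unit length. Along a subsequence these vectors converge to a nonzero limit. The solutions lie in $[0,1]$ and converge pointwise to $\F^S(t,\cdot)$. So this function solves the limiting equation in the sense of distributions, and hence classically. This proves the first claim.

Now fix an interval of $t$. Let $n\le2q$ be the least integer such that, on some subinterval, all $\F^S(t,\cdot)$ solve nontrivial equations of order at most $n$ and of bounded degree. Such an equation is a family of linear conditions on its coefficients, one for each $w$, and the conditions are smooth in $t$. Near a value of $t$ where their rank is maximal, we can choose a nonzero vector of coefficients smoothly. By minimality of $n$, the coefficient of $\prt_w^n$ is a nonzero polynomial on a smaller interval.

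This equation and eq.~(1.3) give $\prt_w\Psi=L\Psi$ and $\prt_t\Psi=B\Psi$ for $\Psi=(\F^S,\dots,\prt_w^{n-1}\F^S)^T$, with $L,B$ rational in $w$. The matrix $\prt_tL-\prt_wB-[B,L]$ annihilates $\Psi$. A nonzero row of it would give an equation of lower order and bounded degree on a subinterval. So the matrix is zero, and the pair is compatible. \qed

\section{Conclusions}

The smallest size of a rational Lax pair for the hard edge distribution is the position of the first integer in the sequence $-\nu,\ \kappa,\ -\nu-\kappa,\ 2\kappa,\dots$. Every rational $\beta$ thus leads to a classical isomonodromy problem of Painlev\'e III type with explicit monodromy data. For irrational $\beta$ there is no rational Lax pair of any size, except at the countably many values of $a$ given in Theorem 1.

\par We have not determined the integers $d$ of Theorem 3, nor whether its matrices can be chosen free of poles for $s>0$. At the soft edge we have proved only the upper bound $2q$. Its sharpness, and the Painlev\'e II analogs of Theorems 2--4, remain open.

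\end{document}
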